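\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An elementary proof of the corner nucleation barrier\\ for the cubic-to-tetragonal phase transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bella and Goldman showed that, for the cubic-to-tetragonal transformation, the least energy of a martensitic nucleus of volume $V$ in a generic corner is of order $\max(V^{2/3},V^{7/9})$. Their lower bound combines the rigidity theorem of Capella and Otto with a covering argument. We give a short, self-contained proof which needs neither. It rests on a translation estimate for the nucleus that is linear in the energy.
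\end{abstract}

\section{Introduction}

This note concerns the energy needed to nucleate martensite at a corner of an austenitic specimen, in the geometrically linear model of the cubic-to-tetragonal transformation. The specimen occupies a domain $\Omega\subset\R^3$. The austenite is stress-free at zero strain, and the three martensitic variants at the strains $e^{(1)},e^{(2)},e^{(3)}$ given in Section~\ref{secmod}. A nucleus of volume $V$ is described by functions
\begin{equation}\label{adm}
 \chi_i\in BV(\Omega,\{0,1\}),\qquad \chi_M:=\chi_1+\chi_2+\chi_3\le 1,\qquad \int_\Omega\chi_M\dx=V,
\end{equation}
and it occupies the set $M:=\{\chi_M=1\}$. With $e(u):=\frac12(\nabla u+\nabla^t u)$, its energy is
\[
 E[\chi]:=\sum_{i=1}^3\int_\Omega|\nabla\chi_i|+\inf_{u\in H^1(\Omega,\R^3)}\int_\Omega\Big|e(u)-\sum_{i=1}^3\chi_ie^{(i)}\Big|^2\dx .
\]
For $\Omega=\R^3$, Kn\"upfer, Kohn and Otto \cite{KKO} found that the least energy of a large nucleus is of order $V^{9/11}$. At a corner it is smaller.

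\begin{theorem}[Bella and Goldman \cite{BG}]\label{main}
Let $\Omega$ be a generic corner, as defined in \eqref{domain} and \eqref{generic}. Then
\[
 \inf_{\chi\text{ satisfies }\eqref{adm}}E[\chi]\sim
 \begin{cases} V^{2/3}&\text{if } V\le1,\\ V^{7/9}&\text{if } V\ge 1.\end{cases}
\]
\end{theorem}

The only proof we know of is the one in \cite{BG}. There the lower bound for $V\ge1$ is deduced from the quantitative rigidity theorem of Capella and Otto \cite{CO12}, which bounds from below the energy of a ball containing comparable amounts of austenite and martensite near its centre. Such balls are found by a continuity argument and then selected with Vitali's lemma. Nearly all of the difficulty lies in the rigidity theorem.

We show instead that, away from $\partial\Omega$, translating $M$ by a vector $z$ changes it by a volume of order at most $|z|^{2/3}E[\chi]$. For $|z|\sim V^{1/3}$ this leads to $V\les V^{2/9}E[\chi]$. We first estimate mixed second differences of $\chi_M$ along two distinct diagonals of the cube (Lemma~\ref{mixed}). Two observations then give the translation estimate (Lemma~\ref{transl}). Since any three of the four diagonals span $\R^3$, \emph{every} second difference is a sum of translates of such mixed ones. And for a characteristic function, the second difference dominates the first pointwise. The part of $M$ near $\partial\Omega$ is handled by a geometric series, and small and large volumes are treated together.

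Several ingredients come from earlier work. Wave equations along the diagonals underlie the rigidity results of \cite{DM,CO09,CO12}. Passing to mixed differences and interpolating between $BV$ and $H^{-1}$ is the strategy of \cite{CO12}, which we describe here following the accounts in \cite[Section 2.1]{Ru} and \cite{Si}. Lemma~\ref{mixed} is a version of that step, and we claim no novelty for it. We prove it with a Poincar\'e inequality along directions in which the wells cannot be distinguished, a device used also in \cite{CM}. The rigidity proofs go on to decompose the strain into functions of one variable and to analyse these functions. This is the part that Lemma~\ref{transl} allows us to omit. Simon \cite{Si} obtained translation estimates with the same exponent $2/3$ for the twinned regions of limiting microstructures, using H-measures and the theorem of \cite{CO12}.

The upper bound is, as in \cite{BG}, the branching construction of Kohn and M\"uller \cite{KM}; see \cite{CZ} for other variants. As in \cite{CM}, we reduce it to a scalar function of two variables, and we give this function by one formula.

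\medskip
\textbf{Notation.} We write $f\les g$ if $f\le Cg$ with $C$ depending only on $\Omega$, and $f\sim g$ if $f\les g\les f$. The closed ball of radius $r$ about the origin is $B_r$. For $y,z\in\R^3$ we set $y\odot z:=\frac12(y\otimes z+z\otimes y)$, $\partial_z:=z\cdot\nabla$ and $D_zf(x):=f(x+z)-f(x)$.

\section{The model}\label{secmod}

The stress-free strains of the martensite are
\[
 e^{(1)}:=\diag(-2,1,1),\qquad e^{(2)}:=\diag(1,-2,1),\qquad e^{(3)}:=\diag(1,1,-2).
\]
A corner is a cone
\begin{equation}\label{domain}
 \Omega:=\{\alpha a+\beta b+\gamma c:\ \alpha,\beta,\gamma>0\},
\end{equation}
where $a,b,c$ is a basis of $\R^3$. It is \emph{generic} if a habit plane cuts off its tip, that is, if
\begin{equation}\label{generic}
 a\cdot n>0,\qquad b\cdot n>0,\qquad c\cdot n>0
\end{equation}
for one of the twelve vectors $n$ obtained from $(0,1,1)$ by permuting the coordinates and changing their signs. These symmetries only permute the $e^{(i)}$, so we may assume that $n=(0,1,1)$.

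The upper bound uses the compatibility relations
\begin{equation}\label{compat}
 e^{(1)}-e^{(2)}=3\,(-1,1,0)\odot(1,1,0),\qquad \tfrac13e^{(1)}+\tfrac23e^{(2)}=(0,-1,1)\odot n .
\end{equation}
The lower bound uses the diagonals of the cube,
\[
 d_1:=(1,-1,-1),\quad d_2:=(-1,1,-1),\quad d_3:=(-1,-1,1),\quad d_4:=(1,1,1),
\]
which satisfy
\begin{equation}\label{frame}
 \sum_{i=1}^4d_i=0,\qquad \sum_{i=1}^4(z\cdot d_i)\,d_i=4z\quad\text{for all }z\in\R^3 .
\end{equation}
The matrix $F:=\sum_{i=1}^3\chi_ie^{(i)}$ is diagonal and trace-free, with $F_{kk}=\chi_M-3\chi_k$. For $i\ne j$, the vectors $d_i$ and $d_j$ agree in exactly one coordinate, say the $k$-th. Hence
\begin{equation}\label{null}
 d_i\cdot Fd_i=0,\qquad d_i\cdot Fd_j=2(\chi_M-3\chi_k).
\end{equation}

\section{Lower bound}\label{seclow}

Fix $\chi$ satisfying \eqref{adm} with $V>0$ and any $u\in H^1(\Omega,\R^3)$. Set
\[
 G:=e(u)-F,\qquad \cE:=\sum_{i=1}^3\int_\Omega|\nabla\chi_i|+\int_\Omega|G|^2\dx .
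\]
The lower bound in Theorem~\ref{main} amounts to
\begin{equation}\label{lb}
 \cE\ges\max(V^{2/3},V^{7/9}).
\end{equation}

Choose $p$ with $p+B_1\subset\Omega$ and let $\Omega_r:=\Omega+rp$. Since $\Omega$ is an open convex cone, the sets $\Omega_r$ increase to $\Omega$ as $r\downarrow0$, and
\[
 \Omega_{r+h}+B_h\subset\Omega_r\qquad\text{for } r,h\ge0 .
\]
This inclusion keeps all the translations below inside $\Omega$. For $|z|\le h$, integration along segments gives the standard inequalities
\begin{equation}\label{segment}
 \|D_zf\|_{L^2(\Omega_{r+h})}\le\|\partial_zf\|_{L^2(\Omega_r)},\qquad
 \|D_zf\|_{L^1(\Omega_{r+h})}\le|z|\int_{\Omega_r}|\nabla f|,
\end{equation}
for $f\in H^1(\Omega_r)$ and $f\in BV(\Omega_r)$ respectively.

\begin{lemma}\label{mixed}
Let $r\ge1$ and $i\ne j$. If $y,z\in B_r$ are multiples of $d_i$ and $d_j$ respectively, then
\[
 \int_{\Omega_{3r}}|D_yD_z\chi_M|\dx\les r^{2/3}\cE .
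\]
\end{lemma}

\begin{proof}
Let $v_i:=u\cdot d_i$, $v_j:=u\cdot d_j$ and $f:=\chi_M-3\chi_k$, with $k$ as in \eqref{null}. By \eqref{null},
\begin{equation}\label{three}
 \partial_{d_i}v_i=d_i\cdot Gd_i,\qquad \partial_{d_j}v_j=d_j\cdot Gd_j,\qquad
 4f=\partial_{d_j}v_i+\partial_{d_i}v_j-2\,d_i\cdot Gd_j .
\end{equation}
The first two identities and \eqref{segment} bound $D_yv_i$ and $D_zv_j$ in $L^2(\Omega_r)$ by $Cr\cE^{1/2}$. Differences commute, so the triangle inequality gives
\[
 \|D_yD_zv_i\|_{L^2(\Omega_{2r})}+\|D_yD_zv_j\|_{L^2(\Omega_{2r})}\les r\cE^{1/2}.
\]
Let $g:=D_yD_zf$ and $g_\ell:=g*\rho_\ell$, where $\rho_\ell$ is a standard mollifier supported in $B_\ell$ and $0<\ell\le r$. By the third identity in \eqref{three},
\[
 4g_\ell=(D_yD_zv_i)*\partial_{d_j}\rho_\ell+(D_yD_zv_j)*\partial_{d_i}\rho_\ell-2\big(D_yD_z(d_i\cdot Gd_j)\big)*\rho_\ell\quad\text{in }\Omega_{3r}.
\]
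Since $\|\nabla\rho_\ell\|_{L^1}\les1/\ell$ and $r/\ell\ge1$, Young's inequality gives the first of the estimates
\begin{equation}\label{twobounds}
 \int_{\Omega_{3r}}|g_\ell|^2\dx\les\frac{r^2}{\ell^2}\,\cE,\qquad
 \int_{\Omega_{3r}}|g-g_\ell|\dx\le\ell\int_{\Omega_{2r}}|\nabla g|\les\ell\,\cE .
\end{equation}
The second follows by averaging the $BV$ inequality in \eqref{segment} against $\rho_\ell$.

The integers $g$ and $D_yD_z\chi_M$ are congruent modulo $3$, and $|D_yD_z\chi_M|\le2$. So wherever $D_yD_z\chi_M\ne0$ we have $|g|\ge1$, and hence $|g-g_\ell|\ge\frac12$ or $|g_\ell|\ge\frac12$. Therefore
\[
 |D_yD_z\chi_M|\le4|g-g_\ell|+8|g_\ell|^2 .
\]
Integrate this over $\Omega_{3r}$ and use \eqref{twobounds} with $\ell:=r^{2/3}\le r$.
\end{proof}

\begin{lemma}\label{transl}
Let $\omega(r):=\min(r,r^{2/3})$. For all $r>0$ and $z\in B_{r/2}$,
\[
 \int_{\Omega_{8r}}|D_z\chi_M|\dx\les\omega(r)\,\cE .
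\]
\end{lemma}

\begin{proof}
For $r\le1$ this follows from \eqref{segment}, so let $r\ge1$. Since $\chi_M$ takes only the values $0$ and $1$, the two brackets in
\[
 D_zD_z\chi_M(x)=\big[\chi_M(x+2z)-\chi_M(x+z)\big]+\big[\chi_M(x)-\chi_M(x+z)\big]
\]
cannot have opposite signs. Thus
\begin{equation}\label{firstsecond}
 |D_z\chi_M|\le|D_zD_z\chi_M| .
\end{equation}
Let $\lambda_i:=z\cdot d_i/4$. By \eqref{frame},
\[
 z=\sum_{i=1}^4\lambda_id_i\qquad\text{and, for each $i$,}\qquad z=\sum_{j\ne i}(\lambda_j-\lambda_i)d_j .
\]
Every summand has length at most $\frac32|z|\le r$. By the rule $D_{y+y'}f=D_yf+(D_{y'}f)(\cdot+y)$, we can expand one factor of $D_zD_z$ along the first sum. In the $i$-th of the resulting terms, we expand the other factor along the second sum. This gives
\[
 D_zD_z\chi_M(x)=\sum_{i=1}^4\sum_{j\ne i}\big(D_{\lambda_id_i}D_{(\lambda_j-\lambda_i)d_j}\chi_M\big)(x+\xi_{ij}),
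\]
where each shift $\xi_{ij}$ is a sum of at most $3+2$ of the summands. In particular $\Omega_{8r}+\xi_{ij}\subset\Omega_{3r}$. Apply Lemma~\ref{mixed} to each of the twelve terms and use \eqref{firstsecond}.
\end{proof}

\begin{proof}[Proof of \eqref{lb}]
Let $m(r):=|M\cap\Omega_{8r}|$, so that $m(r)\to V$ as $r\downarrow0$. Define $R\sim V^{1/3}$ by $|B_{R/2}|=2V$. If $x\in M\cap\Omega_{8R}$, then $x+z\notin M$ for at least half of the vectors $z\in B_{R/2}$. Averaging Lemma~\ref{transl} over $z\in B_{R/2}$ therefore gives
\[
 m(R)\les\omega(R)\,\cE .
\]
Next, for $r>0$ take $z:=rp/(2|p|)$. Then $\Omega_{8r}+z=\Omega_{8qr}$ with $q:=1+1/(16|p|)$, so Lemma~\ref{transl} also gives
\[
 m(r)-m(qr)=-\int_{\Omega_{8r}}D_z\chi_M\dx\les\omega(r)\,\cE .
\]
We sum over $r=q^{-k}R$, $k\ge1$. Since $\omega(q^{-k}R)\le q^{-2k/3}\omega(R)$, we obtain
\[
 V=m(R)+\sum_{k\ge1}\big(m(q^{-k}R)-m(q^{1-k}R)\big)\les\omega(R)\,\cE\sim\min(V^{1/3},V^{2/9})\,\cE .\qedhere
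\]
\end{proof}

\section{Upper bound}\label{secup}

It remains to find $\chi$ satisfying \eqref{adm} with
\begin{equation}\label{ub}
 E[\chi]\les\max(V^{2/3},V^{7/9}).
\end{equation}
By \eqref{generic}, the set $M:=\{x\in\Omega: x\cdot n<H\}$ is a tetrahedron whose shape does not depend on $H>0$. Choose $H\sim V^{1/3}$ so that $|M|=V$. For $V\le1$, the choice $\chi=(\chi_M,0,0)$ and $u=0$ gives $E[\chi]\les H^2+H^3\les V^{2/3}$.

Let $V\ge1$. We use the affine coordinates $s:=x_1+x_2$, $t:=H-x\cdot n$ and $x_3$. For some $L\ge1$ with $L\sim V^{1/3}$, the set $M$ lies in $\{|s|<L,\ 0<t<L,\ |x_3|<L\}$. Given a characteristic function $\theta(s,t)$ and a Lipschitz function $\phi(s,t)$ on $\{t\ge0\}$ with $\phi(s,0)=0$, we set
\[
 \chi:=(\theta,1-\theta,0),\qquad u:=t\,(0,1,-1)+3\phi\,(-1,1,0)\qquad\text{in }M,
\]
and $\chi:=0$, $u:=0$ in $\Omega\setminus M$. Then $u\in H^1(\Omega,\R^3)$, because $u$ vanishes on $\Omega\cap\partial M\subset\{t=0\}$. By \eqref{compat},
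\[
 e(u)-F=\big(\partial_s\phi-\theta+\tfrac13\big)\big(e^{(1)}-e^{(2)}\big)-3\,\partial_t\phi\,(-1,1,0)\odot n\qquad\text{in }M .
\]
The interface $\Omega\cap\partial M$ has area $\les L^2$, so
\begin{equation}\label{reduce}
 E[\chi]\les L^2+L\,I,\qquad\text{where}\quad
 I:=\int_{(-L,L)\times(0,L)}|\nabla\theta|+\big|\partial_s\phi-\theta+\tfrac13\big|^2+|\partial_t\phi|^2 .
\end{equation}

We define $\theta$ and $\phi$ first in the layers $w^{3/2}\le t\le(2w)^{3/2}$, for $w=1,2,4,\dots$ Across each layer, every second lamella of variant $1$ slides over to join its neighbour. Let $\eta_w$ be the characteristic function of $[0,w/3)+2w\Z$, and let $\psi_w$ be the $2w$-periodic primitive of $\eta_w-\frac16$ with mean zero. Let $\sigma_w(t)$ be the affine function equal to $w$ at the bottom of the layer and to $w/3$ at the top. In this layer set
\[
 \theta(s,t):=\eta_w(s)+\eta_w(s-\sigma_w(t)),\qquad \phi(s,t):=\psi_w(s)+\psi_w(s-\sigma_w(t)).
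\]
Then $\theta\in\{0,1\}$, $\partial_s\phi=\theta-\frac13$ and $|\partial_t\phi|\le|\sigma_w'|\les w^{-1/2}$.

The set $\{s:\theta(s,t)=1\}$ equals $[0,w/3)+w\Z$ at the bottom of the layer and $[0,2w/3)+2w\Z$ at the top. So the definitions of $\theta$ agree where two layers meet. Those of $\phi$ agree as well, since both are periodic primitives of $\theta-\frac13$ with mean zero. In the remaining strip $0\le t\le1$ we set $\theta(s,t):=\theta(s,1)$ and $\phi(s,t):=t\,\phi(s,1)$. Then $\phi$ is Lipschitz and vanishes at $t=0$, and this strip contributes $\les L$ to $I$.

One period of the layer with index $w$ has area $\les w^{5/2}$ and contains four straight interfaces of length $\les w^{3/2}$. Its contribution to $I$ is therefore $\les w^{5/2}w^{-1}+w^{3/2}\sim w^{3/2}$. Only the layers with $w<L^{2/3}$ enter $I$, each with $\les L/w$ periods. Summing over these powers of two, we find
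\[
 I\les L+L\sum_{w<L^{2/3}}w^{1/2}\les L^{4/3}.
\]
By \eqref{reduce}, $E[\chi]\les L^{7/3}\sim V^{7/9}$. This proves \eqref{ub} and completes the proof of Theorem~\ref{main}.\qed

\end{document}
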